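\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{ThDef}[Theorem]{Theorem and Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Note}[Theorem]{Note}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sy}{\mathrm{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Cinf}{\mathcal{C}^{\infty}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A short proof of the normal symbol theorem\\ on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E$ and $F$ be Hermitian vector bundles over a Riemannian manifold $X$.
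A theorem of Pflaum, which builds on work of Widom, says that modulo smoothing
terms the pseudodifferential operators of type $(\rho,\delta)$ from $E$ to $F$
correspond bijectively to the symbols on $T^*X$ with values in $\Hom(E,F)$,
both directions being given by explicit formulas. We give a short,
self-contained proof which uses only Fourier inversion, integration by parts
and one rescaling. The point is that all the required symbol estimates follow
from a single bound for symbols of large positive order, and that this bound is
elementary. The coordinate invariance of the operator classes is not assumed
but comes out of the argument.
\end{abstract}

\tableofcontents
\medskip
\noindent{\bf keywords:} normal symbol, pseudodifferential operators,
quantization by geodesics

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

On an open subset of $\R^d$ a pseudodifferential operator and its symbol
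determine each other up to smoothing terms. On a manifold the symbol computed
in a chart depends on that chart, and additional structure is needed to make it
a function on the cotangent bundle. {\sc Bokobza-Haggiag} \cite{Bok} used a
linearization for this purpose and {\sc Widom} \cite{Wid} a connection.
{\sc Pflaum} \cite{Pfl} defined the normal symbol of an operator between vector
bundles by means of geodesics and parallel transport, and proved that an
explicit integral formula inverts the symbol map modulo smoothing terms. This
is the main theorem of \cite{Pfl}, and it is the theorem proved below.

The difficulty is to show that the two maps preserve order and type. For that
one has to compare the phase $\xi\cdot\exp_x^{-1}(y)$ with the phase
$\xi\cdot(y-x)$ of a chart, a problem which contains that of coordinate
invariance. There are two customary methods. The first, followed in \cite{Pfl},
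linearizes the phase by the device of Kuranishi and then reduces the resulting
amplitude to a symbol by an asymptotic expansion; see {\sc H\"ormander}
\cite{Hor71}, {\sc Shubin} \cite{Shu} and the survey by {\sc McKeag, Safarov}
\cite{McS}. The second applies the theorem of stationary phase, as in
{\sc H\"ormander} \cite[Theorem 18.1.17]{Hor85}. In both, an expansion is
carried on until the order of the remainder is low enough for a rough estimate.

We raise the order instead. The functions to be estimated form a scale of
spaces on which differentiation and multiplication by $\xi_j$ act just as they
do on symbols. It is therefore enough to bound the undifferentiated function,
and only when its order is large. At large order no separation of frequencies
is needed, and the bound follows from one rescaling and one integration by
parts (Lemma \ref{Bound}). The resulting Proposition \ref{Key} handles the
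nonlinear phase, its linear part, the cut-off and the parallel transport at
once, and it serves for both maps. We need no change of phase, no stationary or
nonstationary phase theorem, no asymptotic series, no approximation of symbols
and no $L^2$ theory. No theorem on pseudodifferential operators is quoted.

Several ingredients are borrowed. The definitions, and the use of Fourier
inversion in the first half of Theorem \ref{Main}, are those of \cite{Pfl}.
Regarding a symbol as the Fourier transform of a kernel transversally to the
diagonal is standard, see \cite[Section 18.2]{Hor85}. So are the separation of
a phase into its linear part and a quadratic remainder, and integration by
parts with $(1-\Delta)^N$, see {\sc Kumano-go} \cite{Kum}. The scale
$|\xi|^{-1/2}$ is that of the wave packets of {\sc C\'ordoba, Fefferman}
\cite{CoF}. Deducing all estimates from one, through stability under a few
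operations, is in the spirit of the commutator criterion of {\sc Beals}
\cite{Bea}. Our contribution is the reduction to large order and the short
proof that it makes possible.

Related global calculi are due to {\sc Safarov} \cite{Saf},
{\sc Sharafutdinov} \cite{Sha} and {\sc Levy} \cite{Lev}; a semiclassical
account is given by {\sc Hansen} \cite{Han}. The further results of \cite{Pfl}
on naturality, adjoints, products and ellipticity are not treated here.

\section{Symbols}

Throughout, $\mu\in\R$ and
\begin{equation}\label{Range}
  \tfrac12\le\rho\le1,\qquad 1-\rho\le\delta\le1 .
\end{equation}
The hypotheses $0\le\delta<\rho\le1\le\rho+\delta$ of \cite{Pfl} imply
(\ref{Range}); the wider range is simply what the proof uses. We omit
$\rho,\delta$ from the notation and put $\jb{\xi}=(1+|\xi|^2)^{1/2}$. A
function on a vector bundle has {\bf proper support} if the part of its support
over any compact subset of the base is compact.

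\begin{Definition}
For $V\subset\R^d$ open, $\Sy^\mu(V)$ consists of the smooth functions $a$ on
$V\times\R^d$ such that for all $\alpha,\beta$ and all compact $K\subset V$
\[
  |\partial_x^\alpha\partial_\xi^\beta a(x,\xi)|
  \le C_{K,\alpha,\beta}\,\jb{\xi}^{\mu+\delta|\alpha|-\rho|\beta|},
  \qquad x\in K,\ \xi\in\R^d .
\]
Let $E,F$ be vector bundles over a manifold $X$ and $U\subset X$ open. Then
$\Sy^\mu(U,\Hom(E,F))$ consists of the smooth sections over $T^*U$ of the
pull-back of $\Hom(E,F)$ whose matrix entries satisfy these estimates in all
charts and local frames. The union and the intersection over all $\mu$ are
written $\Sy^\infty$ and $\Sy^{-\infty}$.
\end{Definition}

It suffices to check the estimates in one atlas. Indeed, after a substitution
$\xi\mapsto M(x)\xi$ an $x$-derivative produces additional terms
$\xi_j\partial_{\xi_l}$, and these raise the order by $1-\rho\le\delta$. The
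elements of $\Sy^{-\infty}(V)$ are the smooth families of Schwartz functions,
so this space is preserved by Fourier transformation in the second variable.

For $a\in\Sy^\mu(V)$ let $k_a(x,\cdot)$ be the tempered distribution on $\R^d$
given by
\[
  k_a[u](x)=(2\pi)^{-d}\int a(x,\eta)\,\hat u(\eta)\,d\eta,
  \qquad \hat u(\eta)=\int e^{-i\eta\cdot v}u(v)\,dv .
\]
Thus $k_a(x,\cdot)=(2\pi)^{-d}\,\hat a(x,\cdot)$, and $a$ is recovered as the
Fourier transform of $k_a$ with kernel $e^{i\xi\cdot v}$. We let the test
function $u$ depend smoothly on $x$ and on other parameters, always with proper
support. Then $k_a[u]$ is smooth in all of these, and
\begin{equation}\label{Rules}
\begin{gathered}
  k_a[v_l u]=-i\,k_{\partial_{\eta_l}a}[u],\qquad
  k_a[\partial_{v_l}u]=i\,k_{\eta_l a}[u],\\
  \partial_{x_l}k_a[u]=k_{\partial_{x_l}a}[u]+k_a[\partial_{x_l}u].
\end{gathered}
\end{equation}
The symbols $\partial_{\eta_l}a$, $\eta_la$ and $\partial_{x_l}a$ have the
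orders $\mu-\rho$, $\mu+1$ and $\mu+\delta$. We first recall a familiar fact.

\begin{Lemma}\label{Tail}
If $a\in\Sy^\mu(V)$, then $k_a(x,v)$ is smooth for $v\ne0$. Moreover
$(1-\chi)k_a\in\Sy^{-\infty}(V)$ for every smooth $\chi(x,v)$ which has proper
support and equals $1$ near $V\times\{0\}$.
\end{Lemma}

\begin{proof}
Up to a constant, $|v|^{2N}\partial_x^\alpha\partial_v^\gamma k_a$ is the
Fourier transform of $\Delta_\eta^N(\eta^\gamma\partial_x^\alpha a)$. For all
large $N$ this symbol has order less than $-d$. Its transform is then
continuous, and bounded locally uniformly in $x$.
\end{proof}

The next lemma is the only estimate of substance in the paper.

\begin{Lemma}\label{Bound}
Let $g:V\times\R^d\to\mathbb{C}$ and $\kappa:V\times\R^d\to\R^d$ be smooth with
compact support. If $a\in\Sy^m(V)$ and $m\ge2d+3$, then
\[
  \big|k_a[g\,e^{i\xi\cdot\kappa}](x)\big|\le C\jb{\xi}^m,
  \qquad x\in V,\ \xi\in\R^d .
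\]
\end{Lemma}

\begin{proof}
Only $x$ in a compact set matters. We suppress $x$; no constant below depends
on $x$ or $\xi$. Put $\lambda=\jb{\xi}$ and $N=\lfloor m\rfloor$, and let
$\theta$ be the gradient of $v\mapsto\xi\cdot\kappa(v)$ at $0$, so that
$|\theta|\le C\lambda$. The substitution $v=\lambda^{-1/2}w$,
$\eta=\theta+\lambda^{1/2}\zeta$ gives
\[
  k_a[g\,e^{i\xi\cdot\kappa}]=(2\pi)^{-d}\int\tilde a(\zeta)\,\hat u(\zeta)\,d\zeta,
\]
where
\begin{gather*}
  \tilde a(\zeta)=a(\theta+\lambda^{1/2}\zeta),\qquad
  u(w)=g(\lambda^{-1/2}w)\,e^{i\phi(w)},\\
  \phi(w)=\xi\cdot\kappa(\lambda^{-1/2}w)-\lambda^{-1/2}\theta\cdot w .
\end{gather*}

For $|\beta|\le2N$ the exponent $m-|\beta|/2$ is nonnegative. As
$\rho\ge\frac12$ and $\jb{\theta+\lambda^{1/2}\zeta}\le C\lambda\jb{\zeta}$, it
follows that
\begin{equation}\label{EstA}
  |\partial^\beta\tilde a(\zeta)|
  \le C\lambda^{|\beta|/2}\,(\lambda\jb{\zeta})^{m-|\beta|/2}
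  \le C\lambda^m\jb{\zeta}^m .
\end{equation}

We have $\nabla\phi(0)=0$, and
$|\partial^\alpha\phi|\le C_\alpha\lambda^{1-|\alpha|/2}\le C_\alpha$ for
$|\alpha|\ge2$. Hence $|\nabla\phi(w)|\le C|w|$, and so
$|\partial^\alpha u(w)|\le C_\alpha\jb{w}^{|\alpha|}$ for all $\alpha$. The
derivatives of $u_N=\jb{w}^{-2N}u$ of order at most $N+d+2$ are therefore
bounded by $C\jb{w}^{d+2-N}\le C\jb{w}^{-d-1}$, which is integrable. Thus
\begin{equation}\label{EstU}
  |\hat u_N(\zeta)|\le C\jb{\zeta}^{-N-d-2}\le C\jb{\zeta}^{-m-d-1}.
\end{equation}

Now $\hat u=(1-\Delta)^N\hat u_N$, and $\hat u_N$ is a Schwartz function.
Integration by parts, (\ref{EstA}) and (\ref{EstU}) yield
\[
  \Big|\int\tilde a\,\hat u\,d\zeta\Big|
  =\Big|\int\big((1-\Delta)^N\tilde a\big)\,\hat u_N\,d\zeta\Big|
  \le C\lambda^m\int\jb{\zeta}^{-d-1}\,d\zeta .\qedhere
\]
\end{proof}

Passing to arbitrary orders and to all derivatives is now a matter of algebra.

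\begin{Proposition}\label{Key}
Let $\Omega\subset V\times\R^d$ be an open neighborhood of $V\times\{0\}$, and
$\kappa:\Omega\to\R^d$ a smooth map with $\kappa(x,0)=0$ and
$\partial\kappa/\partial v$ everywhere invertible. Let
$g\in\Cinf(V\times\R^d)$ have proper support contained in $\Omega$. Then for
every $a\in\Sy^\mu(V)$ the function
\[
  b(x,\xi)=k_a[g\,e^{i\xi\cdot\kappa}](x)
\]
lies in $\Sy^\mu(V)$. The same holds for matrix-valued $a$ and $g$.
\end{Proposition}

\begin{proof}
The matrix case follows entry by entry. The claim is local in $x$, so we may
suppose that $g$ is supported in a compact set $L\subset\Omega$. Multiply
$\kappa$ by a real test function on $\Omega$ which equals $1$ near $L$. Then
$\kappa$ is smooth and compactly supported on $V\times\R^d$, it still vanishes
at $v=0$, and $\partial\kappa/\partial v$ is invertible near $L$.

Write $e=e^{i\xi\cdot\kappa}$. For $\nu\in\R$ let $\B^\nu$ be the linear span
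of the functions $k_c[he]$ with $c\in\Sy^\nu(V)$ and $h$ smooth and supported
in $L$. These spaces increase with $\nu$. We claim that
\begin{equation}\label{Stable}
  \xi_j\,\B^\nu\subset\B^{\nu+1},\qquad
  \partial_{\xi_j}\B^\nu\subset\B^{\nu-\rho},\qquad
  \partial_{x_j}\B^\nu\subset\B^{\nu+\delta}.
\end{equation}

({\it i}) Solve the equations
$\partial_{v_l}e=i\sum_j(\partial_{v_l}\kappa_j)\,\xi_je$ for $\xi_je$ near
$L$. This gives smooth functions $h_l$, supported in $L$, with
\[
  \xi_jhe=\sum_lh_l\,\partial_{v_l}e
  =\sum_l\big(\partial_{v_l}(h_le)-(\partial_{v_l}h_l)\,e\big).
\]
The second rule in (\ref{Rules}) shows that $\xi_jk_c[he]\in\B^{\nu+1}$.

({\it ii}) A smooth function $r(x,v)$ which vanishes at $v=0$ has the form
$\sum_lv_lr_l$ with smooth $r_l$. By the first rule in (\ref{Rules}) we then
have $k_c[rhe]\in\B^{\nu-\rho}$. In particular
$\partial_{\xi_j}k_c[he]=i\,k_c[\kappa_jhe]\in\B^{\nu-\rho}$.

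({\it iii}) By the third rule,
\[
  \partial_{x_j}k_c[he]=k_{\partial_{x_j}c}[he]+k_c[(\partial_{x_j}h)e]
  +i\sum_l\xi_l\,k_c[(\partial_{x_j}\kappa_l)he].
\]
The first two terms lie in $\B^{\nu+\delta}$. Since $\partial_{x_j}\kappa_l$
vanishes at $v=0$, ({\it ii}) and ({\it i}) place the sum in
$\B^{\nu-\rho+1}\subset\B^{\nu+\delta}$. This proves (\ref{Stable}).

Given $\alpha$ and $\beta$, choose $n\in\mathbb{N}$ so large that
$m=\mu+\delta|\alpha|-\rho|\beta|+2n\ge2d+3$. By (\ref{Stable}) we have
$\jb{\xi}^{2n}\partial_x^\alpha\partial_\xi^\beta b\in\B^m$, and by Lemma
\ref{Bound} this function is bounded by $C\jb{\xi}^m$. Dividing by
$\jb{\xi}^{2n}$ gives the required estimate.
\end{proof}

\section{Pseudodifferential operators on manifolds}

Let $X$ be a Riemannian manifold of dimension $d$, let $U\subset X$ be open,
and let $E,F$ be Hermitian or (complexified) Riemannian vector bundles over
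$X$. An operator is {\bf smoothing} if its Schwartz kernel is smooth, and such
operators form the space $\Psi^{-\infty}(U,E,F)$. The sign $\equiv$ denotes
equality modulo $\Psi^{-\infty}$ or modulo $\Sy^{-\infty}$. For
$p\in\Sy^\mu(V)$, $V\subset\R^d$, we write
\begin{equation}\label{Flat}
  p(x,D)f(x)=(2\pi)^{-d}\int e^{ix\cdot\xi}p(x,\xi)\hat f(\xi)\,d\xi
  =k_p[f(x+\cdot)](x).
\end{equation}

\begin{Definition}\label{DefPsi}
The space $\Psi^\mu(U,E,F)$ consists of the continuous linear maps
$A:\D(U,E)\to\Cinf(U,F)$ with the following two properties. The Schwartz kernel
$K_A$ is smooth off the diagonal. Each point of $U$ lies in a chart $V\subset U$,
with frames of $E$ and $F$, in which $A|_V\equiv p(x,D)$ for a matrix $p$ with
entries in $\Sy^\mu(V)$. We put $\Psi^\infty=\bigcup_\mu\Psi^\mu$.
\end{Definition}

We ask for only one chart at each point. The local form in every chart will
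follow from Theorems \ref{ThOp} and \ref{Main}. The variant of the definition
which allows amplitudes is covered in Note \ref{Amp}.

Fix a connection on $E$, for instance a metric one. For $v\in T_xX$ in the
domain of $\exp$ let $\tau_v:E_x\to E_{\exp v}$ be parallel transport along
$t\mapsto\exp tv$. Choose an open neighborhood $W\subset TX$ of the zero
section which $T_xX\ni v\mapsto(x,\exp v)$ maps diffeomorphically onto a
neighborhood $O$ of the diagonal, and denote the inverse by
$(x,y)\mapsto z_x(y)$.

A {\bf cut-off function} over $U$ is a smooth $\psi:TU\to[0,1]$ which equals
$1$ near the zero section and has proper support contained in $W$. We call it
{\bf inner} if $\exp(\supp\psi)\subset U$. Inner cut-off functions exist over
every $U$, and over $X$ all cut-off functions are inner. The function
$\psi_x(y)=\psi(z_x(y))$, extended by zero, is smooth on $U\times X$ and equals
$1$ near the diagonal.

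For $a\in\Sy^\mu(U,\Hom(E,F))$ and $f\in\D(U,E)$ put, following \cite{Pfl},
\begin{equation}\label{DefOp}
\begin{gathered}
  f^\psi(v)=\psi(v)\,\tau_v^{-1}f(\exp v),\\
  \Op_\psi(a)f(x)=(2\pi)^{-d}\int_{T_x^*X}a(\xi)\,\widehat{f^\psi}(\xi)\,d\xi ,
\end{gathered}
\end{equation}
where the Fourier transform is taken on $T_xX$. The product measure $dv\,d\xi$
is the same in all dual pairs of linear coordinates. So for $x$ in any chart we
have $\Op_\psi(a)f(x)=k_a[f^\psi](x)$, and $\Op_\psi(a)$ maps $\D(U,E)$
continuously to $\Cinf(U,F)$. The substitution $v=z_x(y)$ shows that its kernel
is
\begin{equation}\label{Kernel}
  \psi_x(y)\;k_a\big(x,z_x(y)\big)\;\tau_{z_x(y)}^{-1}\;J(x,y),
\end{equation}
with $J$ the smooth Jacobian factor of $z_x$.

\begin{Theorem}\label{ThOp}
The map $\Op_\psi$ sends $\Sy^\mu(U,\Hom(E,F))$ to $\Psi^\mu(U,E,F)$ and
smoothing symbols to smoothing operators. It commutes with restriction to open
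subsets, and modulo smoothing operators it does not depend on $\psi$. The
operator $\Op_\psi(a)$ has the local form of Definition \ref{DefPsi} in every
chart and all frames.
\end{Theorem}

\begin{proof}
Compatibility with restriction is clear from (\ref{DefOp}). By Lemma \ref{Tail}
the kernel (\ref{Kernel}) is smooth off the diagonal. It is smooth everywhere
if $a$ is smoothing. A change of $\psi$ alters it by a smooth kernel, because
two cut-off functions agree near the zero section.

Now let $V\subset U$ be any chart with frames. By what was just shown we may
take $\psi$ inner over $V$. On $\Omega=\{v\in W\cap TV:\exp v\in V\}$ set
\[
  \kappa(x,v)=\exp_xv-x,\qquad g(x,v)=\psi(x,v)\,\tau_v^{-1}.
\]
These data satisfy the hypotheses of Proposition \ref{Key}. For $f\in\D(V,E)$
the Fourier inversion formula at the point $\exp_xv$ gives
\[
  f^\psi(x,v)=(2\pi)^{-d}\int e^{ix\cdot\xi}\,g(x,v)\,
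  e^{i\xi\cdot\kappa(x,v)}\hat f(\xi)\,d\xi .
\]
For fixed $x$ the integral converges in $\D(\R^d)$, so $k_a$ may be applied
under it. Hence $\Op_\psi(a)|_V=p(x,D)$ with $p=k_a[g\,e^{i\xi\cdot\kappa}]$,
and $p$ has entries in $\Sy^\mu(V)$ by Proposition \ref{Key}.
\end{proof}

\section{The symbol map}

For the symbol map the cut-off function has to be inner, so that the operator
is applied to sections with compact support in $U$.

\begin{ThDef}\label{ThSy}
Let $A\in\Psi^\mu(U,E,F)$ and let $\psi$ be an inner cut-off function over $U$.
For $x\in U$, $\xi\in T_x^*X$ and $\Xi\in E_x$ put
\begin{equation}\label{DefSy}
  \sigma_\psi(A)(\xi)\,\Xi
  =\Big[A\big(\psi_x(\cdot)\,e^{i\xi\cdot z_x(\cdot)}\,
  \tau_{z_x(\cdot)}\Xi\big)\Big](x).
\end{equation}
Then $\sigma_\psi(A)\in\Sy^\mu(U,\Hom(E,F))$, and this symbol is smoothing if
$A$ is smoothing. Its class modulo smoothing symbols is independent of $\psi$
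and compatible with restriction to open subsets. This class is the
{\bf normal symbol} of $A$.
\end{ThDef}

\begin{proof}
Let $V\subset U$ be open. Formula (\ref{DefSy}) makes sense over $V$ with
$\psi$ replaced by any $h\in\Cinf(TV)$ with proper support in
$W\cap\exp^{-1}(U)$. Suppose that $A$ is smoothing, or that $h$ vanishes near
the zero section. In either case only a smooth part of $K_A$ enters, and the
substitution $y=\exp_xv$ gives
\begin{equation}\label{Smooth}
  \sigma_h(A)(\xi)=\int_{T_xX}e^{i\xi\cdot v}\,r(x,v)\,dv
\end{equation}
with $r$ smooth and of proper support. So $\sigma_h(A)$ is a smoothing symbol.
This proves the claim about smoothing operators. Taking $h=\psi|_{TV}-\psi'$
with $\psi'$ inner over $V$, we also get
\[
  \sigma_\psi(A)|_V\equiv\sigma_{\psi'}(A|_V).
\]
This is the compatibility with restriction, and for $V=U$ the independence of
$\psi$.

Now let $V$ be a chart in which $A|_V\equiv p(x,D)$. By the above and
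(\ref{Flat}),
\[
  \sigma_\psi(A)|_V\equiv\sigma_{\psi'}\big(p(x,D)\big)
  =k_p[g\,e^{i\xi\cdot\kappa}],
\]
where this time
\[
  \kappa(x,v)=z_x(x+v),\qquad g(x,v)=\psi'_x(x+v)\,\tau_{z_x(x+v)}
\]
on $\Omega=\{(x,v):(x,x+v)\in O\cap(V\times V)\}$. Proposition \ref{Key}
applies again and shows that the entries lie in $\Sy^\mu(V)$.
\end{proof}

We come to the main theorem. Both compositions can be computed exactly.

\begin{Theorem}\label{Main}
For all $A\in\Psi^\mu(U,E,F)$ and $a\in\Sy^\mu(U,\Hom(E,F))$,
\[
  \Op_\psi\big(\sigma_\psi(A)\big)\equiv A,\qquad
  \sigma_\psi\big(\Op_\psi(a)\big)\equiv a .
\]
Consequently, for every $\mu\in\R\cup\{\infty\}$ and every open $U\subset X$,
the induced maps
\begin{align*}
  \overline{\sigma}&:(\Psi^\mu/\Psi^{-\infty})(U,E,F)\longrightarrow
  (\Sy^\mu/\Sy^{-\infty})(U,\Hom(E,F)),\\
  \overline{\Op}&:(\Sy^\mu/\Sy^{-\infty})(U,\Hom(E,F))\longrightarrow
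  (\Psi^\mu/\Psi^{-\infty})(U,E,F)
\end{align*}
are mutually inverse linear isomorphisms. They are independent of the cut-off
functions and commute with restriction, so they give mutually inverse
isomorphisms of the associated sheaves.
\end{Theorem}

\begin{proof}
Let $f\in\D(U,E)$ and $x\in U$. Write down the Fourier inversion formula for
$f^\psi$ on $T_xX$, evaluate it at $v=z_x(y)$ and multiply by
$\psi_x(y)\tau_v$. The result is
\[
  \psi_x(y)^2f(y)=(2\pi)^{-d}\int_{T_x^*X}\psi_x(y)\,e^{i\xi\cdot z_x(y)}\,
  \tau_{z_x(y)}\widehat{f^\psi}(\xi)\,d\xi ,
\]
with convergence in $\D(U,E)$. Applying $A$ and evaluating at $x$ gives
\[
  \big[A(\psi_x^2f)\big](x)=\Op_\psi\big(\sigma_\psi(A)\big)f(x).
\]
Hence $A-\Op_\psi(\sigma_\psi(A))$ has the kernel $(1-\psi_x(y)^2)K_A(x,y)$,
which is smooth.

For the other composition, let $f$ be the section to which the operator is
applied in (\ref{DefSy}). On $T_xX$ we have
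$f^\psi(v)=\psi(v)^2e^{i\xi\cdot v}\,\Xi$. So in a chart
$\sigma_\psi(\Op_\psi(a))=k_a[\psi^2e^{i\xi\cdot v}]$ is the Fourier transform
of $\psi^2k_a$, while $a$ is that of $k_a$. Therefore
\[
  a(x,\xi)-\sigma_\psi\big(\Op_\psi(a)\big)(x,\xi)
  =\int e^{i\xi\cdot v}\,\big(1-\psi(x,v)^2\big)\,k_a(x,v)\,dv ,
\]
which is a smoothing symbol by Lemma \ref{Tail}. The remaining assertions
follow from Theorems \ref{ThOp} and \ref{ThSy}.
\end{proof}

\begin{Note}\label{Amp}
For $\delta<\rho$ some authors allow in Definition \ref{DefPsi}, in place of
$p(x,D)$, an operator $Q$ with kernel
$(2\pi)^{-d}\int e^{i(x-y)\cdot\eta}q(x,y,\eta)\,d\eta$, where $q$ satisfies
the symbol estimates of order $\mu$ with base variable $(x,y)\in V\times V$.
It is well known that this gives the same class. We include the verification so
that the theorem is proved in full under either convention.

Take $V$ to be a ball, expand $q$ by Taylor's formula in $y$ about $x$ with a
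remainder of degree $N$, and turn each factor $(y-x)^\alpha$ into
$\eta$-derivatives by integration by parts. The terms with $|\alpha|<N$ become
symbols in $\Sy^{\mu-(\rho-\delta)|\alpha|}(V)$, and the remainder becomes an
amplitude of order $\mu-(\rho-\delta)N$. So for every $M$ we can write
$Q=p_M(x,D)+R_M$, where $p_M\in\Sy^\mu(V)$ and $R_M$ has a kernel of class
$\mathcal{C}^M$. By the formula (\ref{Smooth}), now with $r$ of class
$\mathcal{C}^M$, we have
$\partial_x^\alpha\partial_\xi^\beta\sigma_{\psi'}(R_M)=O(\jb{\xi}^{|\alpha|-M})$
for $|\alpha|\le M$, locally uniformly in $x$. Since
$\sigma_{\psi'}(p_M(x,D))\in\Sy^\mu(V)$ and $M$ is arbitrary,
$\sigma_{\psi'}(Q)\in\Sy^\mu(V)$. The local form of $A$ was used in this
section only to obtain that conclusion. Thus
$A\equiv\Op_\psi(\sigma_\psi(A))$ still holds, and $A\in\Psi^\mu(U,E,F)$ by
Theorem \ref{ThOp}.
\end{Note}

\end{document}
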